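# Higher theta lifts of all irreducible representations of $p$-adic general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the dual pair $(\mathrm{GL}_n(D),\mathrm{GL}_m(D))$ with $m\ge n$, we express the higher theta lifts of every irreducible representation through a local cohomology functor that does not involve the Weil representation. When the two relevant $L$-functions have simple poles, the lifts in positive degree are semisimple, and we compute them from Kazhdan–Lusztig polynomials. This contains Droschl's formulas for ladder and balanced representations. We also determine the projective dimension of the Weil representation for all $n$ and $m$.

## 1. Introduction

Let $D$ be a central division algebra of dimension $e^2$ over a non-archimedean local field $F$. Put $G_n=\mathrm{GL}_n(D)$ and $\nu=|\mathrm{Nrd}|^e$. The Weil representation $\omega_{n,m}$ of $G_n\times G_m$ acts on $\mathcal S(M_{n,m}(D))$ by
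$$(\omega_{n,m}(g,g')\varphi)(X)=\nu(g)^{-m/2}\nu(g')^{n/2}\varphi(g^{-1}Xg').$$
For a smooth complex representation $\pi$ of $G_n$ of finite length, put
$$\mathcal E^r_m(\pi)=\mathrm{Ext}^r_{G_n}(\omega_{n,m},\pi)_{\rm sm},$$
where "sm" denotes $G_m$-smooth vectors. The $r$-th theta lift is the contragredient $\mathcal E^r_m(\pi)^\vee$. For $r=0$ it is the big theta lift. Set
$$t=m-n,\qquad a=\tfrac{t+1}2,\qquad b=-\tfrac{t+1}2,\qquad \Lambda=a+\mathbb Z .$$

A segment $[u,l]$ has upper endpoint $u\in\Lambda$ and lower endpoint $l\in\Lambda$. It defines the essentially square-integrable representation $\Delta[u,l]=\mathrm{soc}(\nu^u\times\nu^{u-1}\times\dots\times\nu^l)$. The Langlands classification attaches an irreducible representation $L(\mathfrak m)$ to each multisegment $\mathfrak m$. In formulas, a term $[l-1,l]$ is empty and is omitted. If a term with $u<l-1$ occurs, the representation is zero.

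Every irreducible representation has the form $L(\mathfrak m)\times\pi_1$, where no $\nu^x$ with $x\in\Lambda$ lies in the cuspidal support of $\pi_1$. The factor $\pi_1$ passes unchanged through all $\mathcal E^r$ (Lemma 4.2(c)). So it suffices to treat $\pi=L(\mathfrak m)$.

The number of upper endpoints of $\mathfrak m$ equal to $b$ is the order of the pole of $L(s,\pi)$ at $s=a$, in the normalization of [Dr]. The number of lower endpoints equal to $a$ is the order of the pole of $L(s,\pi^\vee)$ there.

### 1.1. Previous results

Let $m\ge n$.

* Adams, Prasad and Savin [APS] proved that $\sum_r(-1)^r[\mathcal E^r_m(\pi)]=[\mathbf 1_t\times\pi]$.
* Chen, Li, Long, Tang and Zou [CLLTZ], building on [FSX], showed for $D=F$ that the lifts in positive degree vanish if one of the two $L$-functions is holomorphic at $a$. They also computed the lifts of characters, and proved that $\omega_{n,m}$ is $G_n$-projective exactly when $m\ge 2n-1$.
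* Wu [W] proved that the small theta lift occurs once in the big theta lift. Wu also computed the big theta lift for representations of Arthur type with at most a simple pole.
* Droschl [Dr] computed the higher lifts of ladder representations for $m\ge n$, and those of balanced multisegments for $m=n$. In these cases they consist of one irreducible representation, occurring in at most two consecutive degrees.

To my knowledge, [Dr] is the most general previous computation of nonzero higher lifts.

### 1.2. A closed formula for simple poles

Suppose that $b$ occurs exactly once as an upper endpoint of $\mathfrak m$, and $a$ exactly once as a lower endpoint. No other condition is imposed.

List the endpoints as $l_1\le\dots\le l_k$ and $u_1\ge\dots\ge u_k$, with $l_i=a$ and $u_j=b$. For $\tau\in S_k$ put
$$\mathfrak m_\tau=\sum_{p}[u_{\tau(p)},l_p],\qquad \mathfrak m^*_\tau=\sum_{p\ne i}[u_{\tau(p)},l_p].$$
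Let $W_u$ and $W_l$ be the stabilizers of the two lists. Call $\tau$ *minimal* if it is the shortest element of $W_u\tau W_l$. Let $\sigma$ be the minimal permutation with $\mathfrak m_\sigma=\mathfrak m$, and set
$$J=\{\tau\in S_k:\ \tau(i)=j,\ \ \tau(p)<j\text{ for all }p>i\}.$$
Write $h_{w,\tau}=v^{\ell(\tau)-\ell(w)}P_{w,\tau}(v^{-2})$, where $P_{w,\tau}$ is the Kazhdan–Lusztig polynomial. Define $\mu_\tau=\sum_d\mu_{\tau,d}v^d$, for $\tau\in J$, by the unitriangular system
$$h_{w,\sigma}=\sum_{\tau\in J}h_{w,\tau}\,\mu_\tau\qquad(w\in J).\tag{1}$$

**Theorem A.** *Let $m\ge n$ and let $\pi=L(\mathfrak m)$ be as above. The integers $\mu_{\tau,d}$ are nonnegative. Put*
$$B^r=\bigoplus_{\tau\in J\ \mathrm{minimal}}L(\mathfrak m_\tau^*)^{\oplus\mu_{\tau,r+t}} .$$
*Then*
$$\mathcal E^r_m(\pi)\cong B^r\oplus B^{r+1}\quad(r\ge1),\qquad [\mathcal E^0_m(\pi)]=[\mathbf 1_t\times\pi]+[B^1].$$
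*If $m=n$, there is an exact sequence $0\to\pi\to\mathcal E^0_n(\pi)\to B^1\to0$.*

With the known vanishing result, this settles all regular multisegments, balanced or not, in all ranks $m\ge n$. It also allows arbitrary repetitions among the other endpoints. The lifts can be reducible and can occupy more than two positive degrees (§8).

### 1.3. All irreducible representations

We use three constructions, defined in §§2–3.

* $\partial_x^{(N)}$ is the exact Jacquet functor that removes $N$ copies of $\nu^x$ from the left. We write $\partial_x=\partial_x^{(1)}$.
* $y$ is the nilpotent endomorphism of $\partial_x$ coming from the action of $G_1$.
* $H^\bullet_c$ is local cohomology. In degree zero, $H^0_c(\Pi)$ is the largest subrepresentation of $\Pi$ none of whose constituents has upper endpoint $c$.

Let $\mathfrak m$ be arbitrary, and let $\beta(x)$ be the number of its segments with upper endpoint $x$. If $\beta(b)=0$, the lifts in positive degree vanish. Otherwise, let $\mathfrak m^+$ be obtained by adding $t+1$ to every upper endpoint $\ge b$. Put $\pi^+=L(\mathfrak m^+)$ and
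$$\mathsf R_s=\cdots\circ\partial^{(\beta(b+2))}_{b+s+2}\circ\partial^{(\beta(b+1))}_{b+s+1}\circ\partial_{b+s}^{(\beta(b)-1)},\qquad \mathsf R=\mathsf R_1\circ\dots\circ\mathsf R_{t+1}.$$

**Theorem B.** *Let $m\ge n$ and $\pi=L(\mathfrak m)$, with $\beta(b)\ge1$. For $r\ge1$,*
$$\mathcal E^r_m(\pi)\cong\mathsf R\,H^{r+t+1}_{a-1}\big([\,\partial_a\pi^+\xrightarrow{\,y\,}\partial_a\pi^+]\big),$$
*where the two-term complex lies in degrees $0$ and $1$. In particular, with $B^r=\mathsf R\,H_{a-1}^{r+t}(\partial_a\pi^+)$, there are exact sequences*
$$0\to\mathrm{coker}(y\,|\,B^r)\to\mathcal E^r_m(\pi)\to\ker(y\,|\,B^{r+1})\to0\qquad(r\ge1).$$
*Moreover $[\mathcal E^0_m(\pi)]=[\mathbf 1_t\times\pi]+[\ker(y\,|\,B^1)]$. If $m=n$, there is an exact sequence*
$$0\to\pi\to\mathcal E^0_n(\pi)\to\ker(y\,|\,B^1)\to0 .$$

For poles of higher order, this computes the lifts by a finite complex coming from category $\mathcal O$ (Remark 6.3). We do not obtain a closed multiplicity formula in that case, and semisimplicity can fail (§8).

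### 1.4. Projective dimension

**Theorem C.** *For all $n,m\ge0$, including $m<n$, the projective dimension of $\omega_{n,m}$ as a smooth $G_n$-module is*
$$d(n,m)=\max\{d\in\mathbb Z_{\ge0}:\ d(d+m-n+1)\le n\}.$$
*All lifts of degree greater than $d(n,m)$ vanish, and some irreducible representation has a nonzero lift in degree $d(n,m)$.*

This answers a question in the introduction of [CLLTZ]. That paper also asks whether, for $m=n$, vanishing of all higher lifts forces one of the two $L$-functions to be holomorphic at $1/2$. It proves this for $n\le3$. We give a counterexample with $n=5$ in §8.

**Method.** We lengthen segments to reduce to the pair $(G_N,G_{N-1})$, where the theta functor becomes local cohomology. The rank and Kudla filtrations are used as in [M08, APS, CLLTZ]. The use of the Arakawa–Suzuki functor for this problem, the corner set $J$, and the recursion by derivatives are inspired by [Dr]. Semisimplicity comes from Braden's theorem [Br], which Billey and Braden [BB] applied to flag varieties.

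## 2. Preliminaries

Let $\mathcal R$ be the category of finite-length representations of the groups $G_n$ with cuspidal support in $\{\nu^x:x\in\Lambda\}$. Write $r_{p,q}$ for the normalized Jacquet functor of the upper block triangular parabolic $P_{p,q}$. Let $\chi_h^x=\nu^{x-(h-1)/2}$ be the character of $G_h$ with cuspidal support $\nu^{x-h+1},\dots,\nu^x$.

We use Frobenius reciprocity and second adjointness for Ext groups. Ext groups between finite-length representations of $G_h$ are finite-dimensional and vanish above degree $h$. They vanish between different cuspidal supports. For $h\ge1$ their Euler characteristic is zero. See [APS] for these standard facts.

The costandard module $\nabla(\mathfrak m)$ is the product of the $\Delta[u,l]$ in $\mathfrak m$, ordered by weakly increasing upper endpoints. Since unlinked factors commute, one may instead order by weakly increasing lower endpoints. Its socle is $L(\mathfrak m)$. The constituents of the quotient are strictly smaller in the usual partial order on the finite set of multisegments with the same support.

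Define $\partial_x^{(N)}\Pi$ by taking the summand of $r_{N,n-N}\Pi$ on which $G_N$ has cuspidal support $(\nu^x,\dots,\nu^x)$, and then its $\mathrm{GL}_N(\mathcal O_D)$-invariants. This functor is exact. On $\partial_x\Pi$, let $y$ be the action of $\varpi_D-\nu^x(\varpi_D)$, where $\varpi_D\in G_1$ is a uniformizer. Define $\partial_x^*$ like $\partial_x$, using $r_{n-1,1}$.

We need two cases of the known rule for derivatives ([J], [M09, Théorème 7.5], [LM16, Theorem 5.11 and Appendix A]).

**(D1)** Suppose that $x-1$ is not an upper endpoint of $\mathfrak m$, and that exactly $N$ segments have upper endpoint $x$. Then $\partial_x^{(N)}L(\mathfrak m)\cong L(\mathfrak m^-)$, where $\mathfrak m^-$ is obtained by replacing these $N$ endpoints by $x-1$. Moreover $\partial_x^{(N')}L(\mathfrak m)=0$ for $N'>N$.

**(D2)** If $\partial_xL(\mathfrak m)=0$, there is an injection from the segments with upper endpoint $x$ to those with upper endpoint $x-1$ that strictly decreases lower endpoints. If $\partial^*_xL(\mathfrak m)=0$, there is an injection from the segments with lower endpoint $x$ to those with lower endpoint $x+1$ that strictly increases upper endpoints.

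The geometric lemma, with the factors ordered by lower endpoints, gives one more fact.

**(D3)** $\partial_x\nabla(\mathfrak m)$ is filtered by the modules $\nabla(\mathfrak n)$, where $\mathfrak n$ is obtained by replacing one upper endpoint $x$ by $x-1$.

## 3. Local cohomology

Let $\mathsf D\subset D^b(\mathrm{Rep}\,G_n)$ consist of the complexes with cohomology in $\mathcal R$. For $c\in\Lambda$, let $\mathcal B_c\subset\mathcal R$ be the Serre subcategory generated by the $L(\mathfrak m)$ for which $c$ is not an upper endpoint of $\mathfrak m$. Let $\mathsf B_c\subset\mathsf D$ consist of the complexes with cohomology in $\mathcal B_c$, and let $\mathsf B_c^\perp$ be its right orthogonal.

**Lemma 3.1.**

(a) *A representation $\Pi\in\mathcal R$ lies in $\mathcal B_c$ if and only if $\partial_c\partial_{x_h}\cdots\partial_{x_1}\Pi=0$ for all $h\ge0$ and all $x_1,\dots,x_h<c$.*

(b) *Let $Y,Y'\in\mathcal R$. If $c$ is the largest exponent in the cuspidal support of every constituent of $Y$, then $Y\times Y'\in\mathsf B_c^\perp$.*

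(c) *If $c$ is an upper endpoint of $\mathfrak m$, then $\nabla(\mathfrak m)\in\mathsf B_c^\perp$. Otherwise $\nabla(\mathfrak m)\in\mathcal B_c$.*

*Proof.* The vanishing condition in (a) can be tested on constituents. The characters in the minimal Jacquet module of $\nabla(\mathfrak m)$ are shuffles of the sequences $(u,u-1,\dots,l)$. If $c$ is not an upper endpoint, every $c$ in such a shuffle is preceded by some $c+1$. So the condition holds for $\nabla(\mathfrak m)$, and hence for $L(\mathfrak m)$.

Conversely, concatenate these sequences in order of increasing upper endpoint. Then $L(\mathfrak m)$ embeds in the corresponding principal series, so this character occurs in its Jacquet module. If $c$ is an upper endpoint, the condition therefore fails. This proves (a) and the second assertion of (c).

By (a), no Jacquet module of an object of $\mathcal B_c$ has a constituent whose first factor has largest exponent $c$. Frobenius reciprocity gives (b). For the first assertion of (c), apply (b) with $Y$ the product of the factors with upper endpoint $\le c$. ∎

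**Lemma 3.2.** *Every $M\in\mathsf D$ lies in a distinguished triangle $\Gamma_cM\to M\to M'\to$ with $\Gamma_cM\in\mathsf B_c$ and $M'\in\mathsf B_c^\perp$. The functor $\Gamma_c$ is triangulated and right adjoint to the inclusion $\mathsf B_c\subset\mathsf D$.*

*Proof.* By orthogonality and the $3\times3$ lemma, the objects admitting such a triangle form a triangulated subcategory. It contains the costandard modules by Lemma 3.1(c), and these generate $\mathsf D$. Orthogonality also gives uniqueness, functoriality and the adjunction. ∎

Put $H^j_c(M)=H^j(\Gamma_cM)$. For $\Pi\in\mathcal R$ and $\Sigma\in\mathcal B_c$ we have
$$\mathrm{Hom}(\Sigma[-j],\Gamma_c\Pi)=\mathrm{Ext}^j(\Sigma,\Pi).$$
Taking for $\Sigma$ the lowest nonzero cohomology of $\Gamma_c\Pi$ shows that $H_c^j(\Pi)=0$ for $j<0$. The case $j=0$ then shows that $H^0_c(\Pi)$ is the largest subrepresentation of $\Pi$ in $\mathcal B_c$.

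## 4. Two filtrations of the Weil representation

We now let $a$ and $b$ vary independently in $\Lambda$. Put $t=a-b-1$ and $z=(a+b)/2$. For a finite-length representation $\Pi$ of $G_n$, put $m=n+t$ and
$$T_{a,b}(\Pi)=\nu^z\otimes R\mathrm{Hom}_{G_n}(\omega_{n,m},\nu^{-z}\Pi)_{\rm sm}.$$
This is understood to be zero if $m<0$. Write $T^r_{a,b}$ for its cohomology. For $z=0$ this is $\mathcal E^r_m$. By twisting, we may assume $z=0$ in the proofs of this section.

Let $\alpha_{\mathfrak m}(x)$ and $\beta_{\mathfrak m}(x)$ count the segments of $\mathfrak m$ with lower and upper endpoint $x$, respectively.

**Lemma 4.1.** *The complex $T_{a,b}(\Pi)$ is an iterated extension of the complexes*
$$Q_p=\chi^{a-1}_{m-p}\times R\mathrm{Hom}_{G_{n-p}}(\chi^b_{n-p},\,r_{n-p,p}\Pi),\qquad 0\le p\le\min(n,m).$$
*It maps to $Q_{\min(n,m)}$, and the fibre of this map is an iterated extension of the other $Q_p$. Consequently:*

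(a) *$T^r_{a,b}(\Pi)$ has finite length, vanishes for $r>n$, and lies in $\mathcal R$ if $\Pi$ does. For $t\ge0$, the Euler characteristic is $[\chi_t^{a-1}\times\Pi]$.*

(b) *If $\Pi\in\mathcal B_b$, then $T_{a,b}(\Pi)=\chi^{a-1}_t\times\Pi$ for $t\ge0$, and $T_{a,b}(\Pi)=0$ for $t<0$.*

(c) *If $L(\mathfrak n)$ is a constituent of $T^r_{a,b}(L(\mathfrak m))$, then for all $x$,*
$$\beta_{\mathfrak n}(x)-\alpha_{\mathfrak n}(x+1)=\beta_{\mathfrak m}(x)-\alpha_{\mathfrak m}(x+1)+\delta_{x,a-1}-\delta_{x,b}.$$

*Proof.* Filter $\omega_{n,m}$ by the rank of the matrix, as in [M08, §2]. The piece of maximal rank is a subrepresentation. With base point $\mathrm{diag}(0,1_p)$, the piece of rank $p$ is
$$\Xi_p=\mathrm{Ind}_{\overline P_{n-p,p}\times P_{m-p,p}}^{G_n\times G_m}\Big(\nu_{G_{n-p}}^{-(m-p)/2}\otimes\nu_{G_{m-p}}^{(n-p)/2}\otimes\mathcal S(G_p)\Big).$$
The first character is $\chi^b_{n-p}$, and the inverse of the second is $\chi_{m-p}^{a-1}$. Second adjointness and the identity $\mathrm{Hom}_{G_p}(\mathcal S(G_p),V)_{\rm sm}=V$ give $R\mathrm{Hom}(\Xi_p,\Pi)_{\rm sm}\cong Q_p$.

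Part (a) now follows from the facts on Ext in §2. In (b), Lemma 3.1(a) gives $Q_p=0$ for $p<n$.

For (c), note that $\beta(x)-\alpha(x+1)$ is the multiplicity of $\nu^x$ in the cuspidal support minus that of $\nu^{x+1}$. Passing to $Q_p$ removes the support of $\chi^b_{n-p}$ and adds that of $\chi^{a-1}_{m-p}$. Both intervals start at $a-m+p$. ∎

**Lemma 4.2.** *Let $\Pi,\Pi_1$ have finite length, and let $N\ge1$.*

(a) *If $x\ne b+1$, then $\partial_x^{(N)}T^r_{a,b}(\Pi)\cong T^r_{a,b}(\partial_x^{(N)}\Pi)$.*

(b) *If $x=b+1$, there is a long exact sequence*
$$\cdots\to T^r_{a,b+1}(\partial_x^{(N-1)}\Pi)\to\partial_x^{(N)}T^r_{a,b}(\Pi)\to T^r_{a,b}(\partial_x^{(N)}\Pi)\to T^{r+1}_{a,b+1}(\partial_x^{(N-1)}\Pi)\to\cdots$$

(c) *If $\nu^b$ is not in the cuspidal support of $\Pi_1$, then $T^r_{a,b}(\Pi\times\Pi_1)\cong T^r_{a,b}(\Pi)\times\Pi_1$. If $\nu^a$ is not in it, then $T^r_{a,b}(\Pi_1\times\Pi)\cong\Pi_1\times T^r_{a,b}(\Pi)$.*

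*Proof.* For (a) and (b) we may assume $N\le m$, since otherwise all terms vanish. We have
$$\mathrm{Ext}^r_{G_n}(\omega,\Pi)_{\rm sm}=H_r(G_n,\omega\otimes\Pi^\vee)^\vee .$$
Let $\bar r$ be the Jacquet functor of $\overline P_{N,m-N}$. It commutes with $G_n$-homology, and second adjointness gives $r_{N,m-N}(V^\vee)=(\bar rV)^\vee$. Hence
$$r_{N,m-N}T^r_{a,b}(\Pi)\cong\mathrm{Ext}^r_{G_n}(\bar r\omega_{n,m},\Pi)_{\rm sm}.$$

We use Kudla's filtration ([Ku]; [M08, §3] for these pairs), and recall it to fix the characters. Fourier transform in the first $N$ columns identifies $\bar r\omega_{n,m}$ with the Schwartz space of
$$\{(\xi,X)\in M_{N,n}\times M_{n,m-N}:\ \xi X=0\}.$$
An element $(g,g',g'')\in G_n\times G_N\times G_{m-N}$ sends $\varphi$ to
$$\nu(g)^{N-m/2}\nu(g')^{(t-N)/2}\nu(g'')^{(n-N)/2}\,\varphi(g'^{-1}\xi g,\ g^{-1}Xg'').$$
Filter by the rank $p=N-h$ of $\xi$. The pieces are
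$$W_h=\mathrm{Ind}_{\overline P_{p,n-p}\times P_{p,h}\times G_{m-N}}\Big(\mathcal S(G_p)\otimes\nu_{G_h}^{(t-h)/2}\otimes(\nu^{h/2}\boxtimes\nu^{-h/2})\,\omega_{n-p,m-N}\Big).$$
Here $W_h=0$ if $p>n$, and $W_0$ is a subrepresentation. As in Lemma 4.1,
$$\mathrm{Ext}^r_{G_n}(W_h,\Pi)_{\rm sm}\cong\mathrm{Ind}_{P_{p,h}}^{G_N}\big(T^r_{a,b+h}(r_{p,n-p}\Pi)\boxtimes\chi_h^{b+h}\big),$$
where $T$ is applied in the $G_{n-p}$ variable and the $G_p$-action is carried along.

Now take the summand with $G_N$-support $(\nu^x,\dots,\nu^x)$ and its $\mathrm{GL}_N(\mathcal O_D)$-invariants. The support of $\chi^{b+h}_h$ is $\nu^{b+1},\dots,\nu^{b+h}$. So only $h=0$ contributes, together with $h=1$ when $x=b+1$. By the Iwasawa decomposition, these contributions are $T^r_{a,b}(\partial_x^{(N)}\Pi)$ and $T^r_{a,b+1}(\partial_x^{(N-1)}\Pi)$. This proves (a) and (b).

For (c), which is a form of [CLLTZ, Corollary 3.5], let $\Pi_1$ and $\Pi$ be representations of $G_N$ and $G_{n-N}$. Write $\Pi\times\Pi_1=\mathrm{Ind}_{\overline P_{N,n-N}}(\Pi_1\boxtimes\Pi)$ and apply Frobenius reciprocity.

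The full Fourier transform identifies $\omega_{n,m}$ with $\omega_{m,n}$. So the same filtration applies with the two groups exchanged and $t$ replaced by $-t$. The character of $G_h$ becomes $\nu^{(-t-h)/2}=\chi_h^b$. If $\nu^b$ is not in the support of $\Pi_1$, only $h=0$ contributes, and it gives $T^r_{a,b}(\Pi)\times\Pi_1$.

For the last assertion, use the isomorphism $g\mapsto{}^tg^{-1}$ from $\mathrm{GL}_n(D)$ to $\mathrm{GL}_n(D^{\rm op})$. Transposition and Fourier transform identify the Weil representations. This isomorphism reverses products and inverts $\nu$, so it exchanges the two assertions of (c). ∎

The same symmetry and Lemma 4.1(b) give, for $t\ge0$ and all $D$, the vanishing of the positive lifts when either critical endpoint is absent.

## 5. Proof of Theorem B

The key case is $t=-1$, that is, $a=b$.

**Proposition 5.1.** *If $\Pi\in\mathcal B_{a-1}$, then*
$$T_{a,a}(\Pi)\cong\Gamma_{a-1}\big([\,\partial_a\Pi\xrightarrow{\,y\,}\partial_a\Pi\,]\big).$$

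*Proof.* Here $m=n-1$. The last term in Lemma 4.1 is
$$Q_{n-1}=R\mathrm{Hom}_{G_1}(\nu^a,r_{1,n-1}\Pi)\cong[\,\partial_a\Pi\xrightarrow{\,y\,}\partial_a\Pi\,].$$
Every other $Q_p$ has a first factor $\chi^{a-1}_{m-p}$ with $m-p\ge1$. By Lemma 3.1(b), it lies in $\mathsf B_{a-1}^\perp$. Hence $\Gamma_{a-1}T_{a,a}(\Pi)\cong\Gamma_{a-1}Q_{n-1}$.

By Lemma 4.2(a), $T^r_{a,a}$ commutes with $\partial_x$ for all $x\le a-1$. The criterion of Lemma 3.1(a) therefore passes from $\Pi$ to each $T^r_{a,a}(\Pi)$. So $T_{a,a}(\Pi)\in\mathsf B_{a-1}$, and $\Gamma_{a-1}$ leaves it unchanged. ∎

Now let $a>b$, $\pi=L(\mathfrak m)$ and $N=\beta(b)\ge1$. Let $\pi_s$ be the irreducible representation obtained by adding $s$ to every upper endpoint $\ge b$ of $\mathfrak m$. Thus $\pi_0=\pi$ and $\pi_{t+1}=\pi^+$.

**Proposition 5.2.** *For $0\le s\le t$ and $r\ge1$,*
$$T^r_{a,b+s}(\pi_s)\cong\mathsf R_{s+1}\,T^{r+1}_{a,b+s+1}(\pi_{s+1}).$$

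*Proof.* Put $c=b+s$. Write $\mathsf R_{s+1}=\mathsf R'\circ\partial_{c+1}^{(N-1)}$, where $\mathsf R'$ involves only exponents $\ge c+2$. Applying (D1) to the upper endpoints in increasing order gives
$$\pi_s\cong\mathsf R'\,\partial_{c+1}^{(N)}\pi_{s+1}.$$
Since $\pi_{s+1}\in\mathcal B_c$, Lemma 4.1(b) gives $T^r_{a,c}(\pi_{s+1})=0$ for all $r\ge1$. Parts (b) and (a) of Lemma 4.2 then give
$$T^r_{a,c}(\partial^{(N)}_{c+1}\pi_{s+1})\cong T^{r+1}_{a,c+1}(\partial_{c+1}^{(N-1)}\pi_{s+1})\cong\partial_{c+1}^{(N-1)}T^{r+1}_{a,c+1}(\pi_{s+1}).$$
Apply $\mathsf R'$, which commutes with $T^r_{a,c}$ by Lemma 4.2(a). ∎

*Proof of Theorem B.* Iterating Proposition 5.2 gives
$$\mathcal E^r_m(\pi)\cong\mathsf R\,T^{r+t+1}_{a,a}(\pi^+)\qquad(r\ge1).$$
Since $\pi^+\in\mathcal B_{a-1}$, Proposition 5.1 gives the stated isomorphism. The long exact cohomology sequence of the two-term complex gives the exact sequences for $r\ge1$.

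The kernel and cokernel of $y$ on $B^r$ have the same class in the Grothendieck group. So the alternating sum of the $[\mathcal E^r_m(\pi)]$ over $r\ge1$ telescopes to $-[\ker(y\,|\,B^1)]$. Lemma 4.1(a) gives the formula in degree zero.

Finally let $t=0$, so $a=b+1$. Every segment of $\mathfrak m^+$ with upper endpoint $a$ has length at least two. By (D3) and Lemma 3.1(c), $\partial_a\nabla(\mathfrak m^+)\in\mathsf B_b^\perp$. Its subrepresentation $\partial_a\pi^+$ therefore has $H^0_b(\partial_a\pi^+)=0$. Proposition 5.1 gives
$$T^0_{a,a}(\pi^+)=0,\qquad T^1_{a,a}(\pi^+)=\ker\big(y\,|\,H^1_b(\partial_a\pi^+)\big).$$
As $T_{a,b}(\pi^+)=\pi^+$, the sequence of Lemma 4.2(b) begins
$$0\to\partial_a^{(N)}\pi^+\to T^0_{a,b}(\partial_a^{(N)}\pi^+)\to\partial_a^{(N-1)}T^1_{a,a}(\pi^+)\to0 .$$
Applying $\mathsf R'$ gives the last assertion. ∎

## 6. Proof of Theorem A

Let $X$ be the flag variety of $V=\mathbb C^k$, and let $E_\bullet$ be the standard flag, with stabilizer $B$. Let $C_\tau$ be the $B$-orbit of the flag with members $\langle e_{\tau(1)},\dots,e_{\tau(p)}\rangle$. Write $\mathrm{IC}_\tau$ for the intersection complex of $\overline{C_\tau}$, and $\nabla_\tau$ for the derived direct image of $\mathbb C_{C_\tau}[\ell(\tau)]$.

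Fix $i,j$ and put
$$U=\{F_\bullet:\ F_i+E_{j-1}=V=F_{i-1}+E_j\},\qquad Z=\{F_\bullet\in U:\ F_{i-1}+E_{j-1}\ne V\}.$$
On $C_\tau$, the codimension of $F_{p-1}+E_{q-1}$ is $\#\{s\ge p:\tau(s)\ge q\}$. Thus $C_\tau$ lies in the open set $U$ exactly when
$$p\ge i\ \text{ and }\ \tau(p)\ge j\quad\Longrightarrow\quad(p,\tau(p))=(i,j).\tag{2}$$
The closed subset $Z\subset U$ is the union of the $C_\tau$ with $\tau\in J$. Let $\iota:Z\to X$ be the inclusion.

**Lemma 6.1.** *The variety $Z$ is smooth and irreducible if it is nonempty. The integers $\mu_{\tau,d}$ defined by (1) are nonnegative, and*
$$\iota^!\mathrm{IC}_\sigma\cong\bigoplus_{\tau\in J}\bigoplus_d(\mathrm{IC}_\tau|_Z)[-d]^{\oplus\mu_{\tau,d}}.$$

*Proof.* Let $H=\langle e_p:p\ne j\rangle$, and let $Y$ be the flag variety of $H$. Put
$$A=\{F_\bullet:F_{i-1}\subset H,\ F_i\not\subset H\}.$$
Let $\lambda\in\mathbb C^\times$ act trivially on $H$ and by $\lambda^{-1}$ on $e_j$. Then $A$ is the attracting set of a fixed component isomorphic to $Y$. The limit map $\rho:A\to Y$ is $F_\bullet\mapsto F_\bullet\cap H$, and it is an affine-space bundle.

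Braden's theorem [Br, Theorem 2] says that, on a normal variety with a $\mathbb C^\times$-action, the hyperbolic localization of the intersection complex is a direct sum of shifted intersection complexes. Applied to $\overline{C_\sigma}$, it shows that $\rho_!(\mathrm{IC}_\sigma|_A)$ is such a sum.

We relate $Z$ to $A$. Let $Y_0\subset Y$ be the open set where the $(i-1)$-dimensional member and $E_{j-1}$ span $H$. Then
$$Z_0:=\rho^{-1}(Y_0)=\{F_\bullet\in Z:F_{i-1}+E_{j-1}=H\}.$$
For $F_\bullet\in Z$, the space $F_{i-1}+E_{j-1}$ is a hyperplane containing $E_{j-1}$ but not $e_j$. The vector group
$$N_j=\{v\mapsto v+\xi(v)e_j:\ \xi\in V^*,\ \xi|_{E_j}=0\}\subset B$$
acts simply transitively on such hyperplanes. Hence $Z\cong N_j\times Z_0$, and $\rho$ extends to an $N_j$-invariant affine-space bundle $\tilde\rho:Z\to Y_0$. This proves the first assertion.

For $F_\bullet\in Z_0$, the relations $F_{i-1}+E_j=V$ and $F_{i-1}\subset H\not\supset F_i$ imply $F_i\cap E_j\not\subset H$. Thus intersecting $F_p\cap E_q$ with $H$ lowers its dimension by one if $p\ge i$ and $q\ge j$, and leaves it unchanged otherwise. The relative positions of $(F_\bullet,E_\bullet)$ and $(F_\bullet\cap H,E_\bullet\cap H)$ therefore determine each other. So the cells in $Z$ are exactly the inverse images under $\tilde\rho$ of the Schubert cells in $Y_0$.

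The functor $\tilde\rho^*$ is fully faithful, and its image contains the constant sheaves of these cells, extended by zero. Hence $\iota^*\mathrm{IC}_\sigma\cong\tilde\rho^*\mathcal G$ for a Schubert-constructible complex $\mathcal G$ on $Y_0$.

Restricting to $Z_0$ and applying $\rho_!$ shows that $\mathcal G$ is a shift of $\rho_!(\mathrm{IC}_\sigma|_A)|_{Y_0}$. So $\mathcal G$ is a sum of shifted intersection complexes of Schubert varieties. Therefore
$$\iota^*\mathrm{IC}_\sigma\cong\bigoplus_{\tau\in J,\ d}(\mathrm{IC}_\tau|_Z)[d]^{\oplus\mu'_{\tau,d}}$$
for some nonnegative integers $\mu'_{\tau,d}$.

By [KL], $h_{w,\tau}=\sum_d\dim\mathcal H^{-\ell(w)-d}(\mathrm{IC}_\tau)_w\,v^d$. Taking stalks shows that $\mu'$ solves (1), so $\mu'=\mu$. Verdier duality finishes the proof. ∎

We use the following known construction.

**(AS)** Let $l_1\le\dots\le l_k$ and $u_1\ge\dots\ge u_k$ lie in $\Lambda$, with $\sum(u_p-l_p+1)>0$. There is an exact functor $\mathcal F$ from Schubert-constructible perverse sheaves on $X$ to $\mathcal R$ such that
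$$\mathcal F(\nabla_\tau)=\nabla(\mathfrak m_\tau),\qquad \mathcal F(\mathrm{IC}_\tau)=\begin{cases}L(\mathfrak m_\tau)&\tau\text{ minimal},\\0&\text{otherwise.}\end{cases}$$

The functor is the composite of four steps:

1. the equivalence with a regular block of category $\mathcal O$ [BGS, Proposition 3.5.2];
2. translation to a wall [H, §§7.6–7.9];
3. the Arakawa–Suzuki functor ([AS], [S, Theorems 3.2.1 and 3.2.2]);
4. the passage from graded Hecke modules to $\mathcal R$ ([Lu], [BC, §4], [LM18, Theorem 3.8]).

These references send Verma modules to standard modules. Applying them to the contragredient endpoint data and dualizing on both sides gives (AS). By [BGS, Corollary 3.3.2], $\mathcal F$ extends to a triangulated functor on Schubert-constructible complexes.

**Proposition 6.2.** *Take any lists as in (AS), and let $\sigma$ be minimal. Suppose that $u_j=c$ and $l_i=c+1$, and that each of these values occurs only once in its list. Then*
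$$\Gamma_cL(\mathfrak m_\sigma)\cong\bigoplus_{\tau\in J\ \mathrm{minimal}}\ \bigoplus_dL(\mathfrak m_\tau)[-d]^{\oplus\mu_{\tau,d}}.$$

*Proof.* If (2) fails for $\tau$, then $u_{\tau(p)}<l_p-1$ for some $p$, so $\mathcal F(\nabla_\tau)=0$. Thus $\mathcal F$ kills all complexes supported on $X\setminus U$. Writing $\kappa:U\to X$ for the inclusion, we get $\mathcal F(M)\cong\mathcal F(\kappa_*\kappa^*M)$ for every $M$.

Let $\eta:U\setminus Z\to X$ be the inclusion. We obtain a distinguished triangle
$$\mathcal F(\iota_*\iota^!\mathrm{IC}_\sigma)\to L(\mathfrak m_\sigma)\to\mathcal F(\eta_*\eta^*\mathrm{IC}_\sigma)\to .$$

The first term is an iterated extension of shifts of the $\nabla(\mathfrak m_\tau)$ with $\tau\in J$. For these $\tau$, the pair with upper entry $c$ is empty. So this term lies in $\mathsf B_c$.

The third term is an iterated extension of shifts of the $\nabla(\mathfrak m_\tau)$ with $C_\tau\subset U\setminus Z$. For these $\tau$ we have $\tau^{-1}(j)<i$, so $c$ is the upper endpoint of a nonempty segment. So this term lies in $\mathsf B_c^\perp$.

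By Lemma 3.2, the first term is $\Gamma_cL(\mathfrak m_\sigma)$. For $\tau\in J$ we have $\iota_*(\mathrm{IC}_\tau|_Z)=\kappa_*\kappa^*\mathrm{IC}_\tau$, whose image under $\mathcal F$ is $\mathcal F(\mathrm{IC}_\tau)$. Now apply Lemma 6.1. ∎

*Proof of Theorem A.* By (D1), $\partial_a\pi^+$ is the irreducible representation $L(\sum_p[u'_{\sigma(p)},l_p])$, where
$$u'_p=u_p+t+1\ \ (p<j),\qquad u'_j=a-1,\qquad u'_p=u_p\ \ (p>j).$$
Its nilpotent endomorphism $y$ is therefore zero. The two-term complex in Theorem B splits, giving $\mathcal E^r_m(\pi)\cong B^r\oplus B^{r+1}$ with $B^r=\mathsf R\,H_{a-1}^{r+t}(\partial_a\pi^+)$.

The list $u'$ has the same order and the same coincidences as $u$. So the minimal permutations are unchanged, and Proposition 6.2 gives
$$H^{d}_{a-1}(\partial_a\pi^+)\cong\bigoplus_{\tau\in J\ \mathrm{minimal}}L\Big(\sum_{p\ne i}[u'_{\tau(p)},l_p]\Big)^{\oplus\mu_{\tau,d}}.$$

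Apply $\mathsf R$ using (D1). Each $\mathsf R_s$ lowers the upper endpoints with index $<j$ by one, starting with the smallest. Whenever $x$ is lowered, $x-1$ is not an upper endpoint, so (D1) applies. If one of the segments to be shortened is already empty, the result is zero, in agreement with our convention. Thus the summand indexed by $\tau$ becomes $L(\mathfrak m^*_\tau)$.

The statements in degree zero follow from Theorem B with $y=0$. ∎

**Remark 6.3 (a finite complex for every $\pi$).** Apply (AS) to the endpoints of $\mathfrak m^+$, and write $\pi^+=\mathcal F(\mathrm{IC}_\sigma)$. Take a finite injective resolution $I^\bullet$ of $\mathrm{IC}_\sigma$. Its terms are filtered by the $\nabla_\tau$. By (D3), the complex $C^\bullet=\partial_a\mathcal F(I^\bullet)$ resolves $\partial_a\pi^+$ by modules filtered by costandard modules.

By Lemma 3.1(c), each filtration can be reordered so that the factors in $\mathcal B_{a-1}$ form a submodule. So $C_0^p=H^0_{a-1}(C^p)$ defines a $y$-stable subcomplex whose quotient lies in $\mathsf B_{a-1}^\perp$. For $r\ge1$, Theorem B becomes
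$$\mathcal E^r_m(\pi)\cong H^{r+t+1}\,\mathrm{Tot}\big[\mathsf RC_0^\bullet\xrightarrow{\,y\,}\mathsf RC_0^\bullet\big].$$

**Remark 6.4 (ladders).** For a ladder, $\sigma$ is the longest permutation and $\mathrm{IC}_\sigma$ is a shifted constant sheaf. Since $Z$ is smooth and irreducible, only the longest $\tau\in J$ contributes, with
$$\mu_\tau=v^{\operatorname{codim}Z}=v^{i+j-k-1}.$$
The multisegment $\mathfrak m_\tau^*$ is obtained by deleting $a$ and $b$ and pairing the remaining endpoints in order. It occurs in $B^r$ for $r=j-(k+1-i)-t$. This is the ladder formula of [Dr], where lower endpoints are numbered in the opposite order.

## 7. Proof of Theorem C

In this section $t$ is any integer. For $d\ge1$ with $k:=d+t+1\ge1$, consider the ladder
$$\mathfrak s_d=\sum_{x=b}^{a+d-1}[x,\ x-d+1].$$
It has $k$ segments of length $d$. Its smallest upper endpoint is $b$, and its largest lower endpoint is $a$.

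**Lemma 7.1.** *The largest $r$ with $T^r_{a,b}(L(\mathfrak s_d))\ne0$ is $d$.*

*Proof.* For $t\ge0$, this is Remark 6.4 with $i=j=k$.

Let $t<0$. For $a\le c\le b$, let $\pi_c$ be obtained from $L(\mathfrak s_d)$ by replacing the upper endpoint $b$ by $c$. For $a\le c<b$, we have $\partial_{c+1}\pi_{c+1}=\pi_c$ by (D1), and $T_{a,c}(\pi_{c+1})=0$ by Lemma 4.1(b). Lemma 4.2(b) gives
$$T^r_{a,c}(\pi_c)\cong T^{r+1}_{a,c+1}(\pi_{c+1}).$$

The representation $\partial_a\pi_a$ is irreducible. Its image under $\Gamma_{a-1}$ is nonzero and concentrated in degree $k-1$. This is immediate for $k=1$, and follows from Proposition 6.2 and Remark 6.4 for $k\ge2$.

By Proposition 5.1, the top degree of $T_{a,a}(\pi_a)$ is $k$. Hence that of $T_{a,b}(\pi_b)$ is $k+b-a=d$. ∎

**Proposition 7.2.** *Let $r_0\ge1$. Suppose that $T_{a,b}^{r_0}$ is nonzero on some finite-length representation of $G_{n_0}$. Then there is $d\ge r_0$ with $d(d+t+1)\le n_0$.*

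*Proof.* Write $T=T_{a,b}$. Choose $n\le n_0$ minimal such that some $T^r$ with $r\ge r_0$ is nonzero on a finite-length representation of $G_n$. For this $n$, choose $r$ maximal. Then $n\ge1$, and $T^r$ vanishes in smaller rank. It is also right exact on finite-length representations of $G_n$.

Choose an irreducible $\pi$ with $T^r(\pi)\ne0$. By Lemma 4.2(c) and minimality, $\pi=L(\mathfrak m)$ lies in $\mathcal R$.

*Step 1: $\partial_x\pi=0$ for $x\ne b$, and $\partial^*_x\pi=0$ for $x\ne a$.*

If $\partial_x\pi\ne0$, second adjointness makes $\pi$ a quotient of some $\pi'\times\nu^x$. For $x\ne b$, Lemma 4.2(c) gives $T^r(\pi'\times\nu^x)=0$. This contradicts right exactness. The argument for $\partial_x^*$ is the same.

*Step 2: $\mathfrak m$ is a sum of multisegments of the form $\mathfrak s_d$.*

Let $S$ be the collection of segments of $\mathfrak m$ with upper endpoint $\ne b$. Let $S'$ be the collection with lower endpoint $\ne a$. Both are counted with multiplicity.

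By (D2), there is an injection $f$ from $S$ into the segments of $\mathfrak m$ that lowers upper endpoints by one and does not decrease lengths. Likewise there is an injection $g$ on $S'$ that raises lower endpoints by one and does not decrease lengths.

It follows that the smallest upper endpoint is $b$ and the largest lower endpoint is $a$. Hence $f(S)\subset S'$ and $g(S')\subset S$, so both maps are bijections. Comparing total lengths shows that both preserve lengths.

So $f$ translates each segment by $-1$. Its chains start at a segment with lower endpoint $a$ and end at one with upper endpoint $b$. Each chain is some $\mathfrak s_d$. Let $N\ge1$ be the number of chains.

*Step 3: $N=1$.*

Let $L(\mathfrak n)$ be a constituent of $T^r(\pi)$. By Lemma 4.2(a) and minimality, $\partial_xL(\mathfrak n)=0$ for $x\ne b+1$. By (D2), $\beta_{\mathfrak n}(x)=0$ for $x\le b$, and $\beta_{\mathfrak n}(x)\le\beta_{\mathfrak n}(b+1)$ for all $x$.

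Since $\partial_{b+1}\pi=0$, Lemma 4.2(b) gives $\partial^{(M)}_{b+1}L(\mathfrak n)=0$ for $M\ge2$. By (D1), $\beta_{\mathfrak n}(b+1)\le1$.

Now use Lemma 4.1(c). If $a>b$, take $x=a$ to get
$$N=\beta_{\mathfrak n}(a)-\alpha_{\mathfrak n}(a+1)\le1.$$
If $a\le b$, take $x=b$ to get
$$N-1=\beta_{\mathfrak n}(b)-\alpha_{\mathfrak n}(b+1)\le0.$$

Thus $\mathfrak m=\mathfrak s_d$ and $n=d(d+t+1)$. Lemma 7.1 gives $r_0\le r\le d$. ∎

*Proof of Theorem C.* Proposition 7.2 gives $\mathcal E^r_m=0$ for $r>d:=d(n,m)$.

Suppose $d\ge1$. Then $d+t+1\ge1$, because for $t<0$ the integer $-t$ satisfies the inequality defining $d$. Choose an irreducible $\pi_1$ of rank $n-d(d+t+1)$ with no $\nu^x$, $x\in\Lambda$, in its cuspidal support. By Lemmas 7.1 and 4.2(c), the irreducible representation $L(\mathfrak s_d)\times\pi_1$ has $\mathcal E^d_m\ne0$. If $d=0$, then $t\ge0$, and $\mathcal E^0_m(\pi)\neq0$ for every $\pi$ by Lemma 4.1(a).

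It remains to pass to projective dimension. Let $K\subset G_m$ be compact open. Each $\Xi_p^K$ is a finite sum of representations induced from $\chi^b_{n-p}\boxtimes\mathcal S(G_p/K')$, with $K'$ compact open. Parabolic induction preserves finite generation, so $\omega_{n,m}^K$ is finitely generated over $G_n$.

Each Bernstein block is the module category of an algebra that is finite over a noetherian centre. So the projective dimension of a finitely generated module is detected by its Ext groups into irreducible modules. Here these groups are
$$\mathrm{Ext}^r_{G_n}(\omega^K_{n,m},\pi)=\mathcal E^r_m(\pi)^K.$$
Hence each $\omega_{n,m}^K$ has projective dimension at most $d$, with equality for small $K$. Finally, each $\omega_{n,m}^K$ is a direct summand of $\omega_{n,m}$, and $\omega_{n,m}$ is a direct sum of summands of these modules. ∎

## 8. Examples

In all three examples $m=n$, so $a=\frac12$ and $b=-\frac12$. Permutations are written in one-line notation.

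**Three positive degrees and a reducible lift.** Let $n=20$ and
$$\mathfrak m=[\tfrac72,\tfrac12]+[\tfrac52,-\tfrac32]+[\tfrac32,-\tfrac52]+[\tfrac12,-\tfrac12]+[-\tfrac12,-\tfrac72].$$
Then $\sigma=53241$, $i=j=5$ and $J=S_4$. The Schubert variety is $\{\dim(F_3\cap E_3)\ge2\}$.

Choosing a plane in $F_3\cap E_3$ gives a resolution with fibre $\mathbb P^2$ over $F_3=E_3$. Choosing instead a hyperplane containing $F_3+E_3$ gives a small resolution, with fibre $\mathbb P^1$ there. So for $w\in S_4$, the polynomial $P_{w,\sigma}$ is $1+q$ if $w\in S_3$, and $1$ otherwise.

The solution of (1) is $\mu_{43215}=v^2$ and $\mu_{32145}=v^3$, with all other $\mu_\tau$ zero. Hence
$$B^2=L\big([\tfrac72,-\tfrac12]+[\tfrac52,-\tfrac32]+[\tfrac32,-\tfrac52]+[\tfrac12,-\tfrac72]\big),$$
$$B^3=L\big([\tfrac72,-\tfrac32]+[\tfrac52,-\tfrac52]+[\tfrac32,-\tfrac72]+[\tfrac12,-\tfrac12]\big).$$
The representations $\mathcal E^0_n(\pi),\dots,\mathcal E^3_n(\pi)$ are $\pi$, $B^2$, $B^2\oplus B^3$ and $B^3$.

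**Two poles but no higher lifts.** Let $n=5$ and
$$\mathfrak m=[\tfrac32,\tfrac12]+[\tfrac12,-\tfrac12]+[-\tfrac12,-\tfrac12].$$
Then $\sigma=231$, $i=j=3$ and $J=\{123,213\}$. The solution of (1) is $\mu_{213}=v$ and $\mu_{123}=0$. But $213$ is not minimal, because $l_1=l_2$.

So all lifts in positive degree vanish, although $L(s,\pi)$ and $L(s,\pi^\vee)$ both have a pole at $\frac12$. This answers the equal-rank question of [CLLTZ] in the negative.

**Semisimplicity fails for a double pole.** The representation $\pi=\mathbf 1_2\times\Delta[\frac32,\frac12]$ is irreducible, because the two underlying segments are not juxtaposed [BLM]. The pole orders are $1$ and $2$.

Theorem A gives $\mathcal E^1_2(\mathbf 1_2)=\Delta[\frac12,-\frac12]$. By Lemma 4.2(c),
$$\mathcal E^1_4(\pi)\cong\Delta[\tfrac12,-\tfrac12]\times\Delta[\tfrac32,\tfrac12].$$
This is a reducible costandard module, so it is not semisimple. The simple-pole hypothesis in Theorem A therefore cannot be dropped.
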